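\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,a4wide}
\usepackage[colorlinks=false]{hyperref}
\allowdisplaybreaks[1]

\def\e{\varepsilon}
\def\rr{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\en}{\mathsf{e}}
\newcommand{\uno}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor_*}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dry}{dry}
\DeclareMathOperator{\conv}{conv}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[The Blume--Emery--Griffiths flow in all wetting regimes]{Crystalline motion in the Blume--Emery--Griffiths model: the limit flow in all wetting regimes}
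\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the law of motion of an octagonal crystal in the Blume--Emery--Griffiths model with conserved surfactant, in the limit of minimizing movements with time step proportional to the lattice spacing. The law holds up to extinction, for every amount of surfactant of at most the order of the perimeter. It removes the indeterminacy in the velocities obtained by Cicalese, Fusco and Savar\'e under partial wetting, and it covers the two critical regimes that they left open. The limit is a quantized gradient flow of the relaxed energy, with one exception. When the surfactant exactly covers the diagonal sides, a parity constraint may obstruct the gradient flow. We compute the velocities in this case too, and we exhibit crystals that are pinned by parity alone.
\end{abstract}

\maketitle
\tableofcontents

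\section{Introduction}

When the scheme of Almgren, Taylor and Wang \cite{ATW,LS} is applied to a lattice energy, with a time step comparable to the lattice spacing, the limit motion keeps a trace of the lattice. For the Ising energy, Braides, Gelli and Novaga \cite{BGN} found a crystalline curvature flow in which velocities are quantized and long sides are pinned. Later work treated periodic media \cite{BSc}, antiferromagnetic patterns \cite{BCY} and an area constraint \cite{CK}; see also the book \cite{BS}. The Blume--Emery--Griffiths model \cite{BEG} adds to the phases $\pm1$ a third phase $0$, which acts as a surfactant. Its static continuum limit was computed in \cite{ACS}, and its evolution was studied by Cicalese, Fusco and Savar\'e in \cite{CFS1,CFS2}.

The energy of a configuration $u\colon\e\ZZ^2\to\{\pm1,0\}$ is
\begin{equation}\label{eq:BEG}
\E_\e(u)=\sum_{n.n.}\e\bigl(1-u(p)u(q)-k(1-(u(p)u(q))^2)\bigr),\qquad k\in(1/3,1),
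\end{equation}
where the sum runs over unordered pairs of nearest neighbours. The time step is $\tau=\zeta\e$. The dissipation penalizes the displacement of the phase $1$ and, with a weight $\e^\gamma$, the change in the number of surfactant particles. We take $\gamma<2$, so that this number $N=N_\e$ is conserved, and we assume that $\e N_\e\to\lambda\in[0,\infty)$. The phase $1$ is initially an octagon. We call $P_i$ the lengths of its \emph{parallel} sides (parallel to the axes) and $D_i=\sqrt2\,Q_i$ those of its diagonal sides. The amounts of surfactant needed to wet the diagonals and the whole boundary are, respectively,
\begin{equation}\label{eq:lambdas}
\lambda_1=\sum_{i=1}^4Q_i,\qquad\lambda_2=\sum_{i=1}^4(P_i+Q_i).
\end{equation}

Crystals that are completely wetted from the start are the subject of \cite{CFS1}. The main result of \cite{CFS2}, Theorem 3.18, concerns $0<\lambda<\lambda_2$. It states that the limit is a shrinking octagon and identifies its velocities when $\lambda<\lambda_1$. It leaves three questions.
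\begin{itemize}
\item[(a)] For $\lambda_1<\lambda<\lambda_2$, a parallel side is only known to move at each step by either the floor or the ceiling of $2\zeta(1-k)/P_i$ layers, even when this number is far from an integer. Its limit velocity is thus left undetermined in a whole interval, and one cannot tell whether a long side is pinned.
\item[(b)] For $\lambda=\lambda_1$, a condition that can persist in time, there are only rough bounds on the limit velocities \cite[Remark 3.19]{CFS2}.
\item[(c)] The flow is not described while $\lambda=\lambda_2$ \cite[Remark 3.20]{CFS2}.
\end{itemize}

Our main result, Theorem~\ref{thm:main}, answers the three questions and gives the law of motion for every $\lambda\ge0$ until the area of the crystal vanishes. Let $\alpha_i$ and $\beta_i$ be the mean numbers of layers lost per time step by the $i$-th parallel and diagonal side. Their normal velocities are then $\alpha_i/\zeta$ and $\beta_i/(\sqrt2\zeta)$. Apart from the exception described below, and with the usual interval of values at the jumps of the integer part, we prove that
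\begin{equation}\label{eq:introlaw}
\alpha_i=\Bigl\lfloor\frac{\zeta f}{P_i}\Bigr\rfloor,\qquad\beta_i=\Bigl\lfloor\frac{\zeta g}{Q_i}\Bigr\rfloor,
\end{equation}
where $(f,g)$ is a subgradient of the relaxed energy. The stages are numbered as in \cite{CFS2}.

\smallskip\noindent{\bf Stage one: $\lambda<\lambda_1$.} Here $(f,g)=(4,0)$, as found in \cite{CFS2}.

\smallskip\noindent{\bf Stage two: $\lambda_1<\lambda<\lambda_2$.} Here $(f,g)=(2(1-k),1+k)$. Thus the floor is always selected in (a), and parallel sides longer than $2\zeta(1-k)$ are pinned.

\smallskip\noindent{\bf Stage three: $\lambda=\lambda_1$.} Here $f=4-2g$, and $g\in[0,1+k]$ is a Lagrange multiplier for the constraint $\sum\beta_i=2\sum\alpha_i$. The exception occurs when \eqref{eq:introlaw} gives an odd value of $\sum\beta_i$, since no integer displacement then satisfies the constraint. The lattice chooses the cheaper of two remedies. It may store one particle on a parallel side at every other step, which produces half-integer velocities. Or it may change one $\beta_i$ by one unit, and then \eqref{eq:introlaw} fails. We give the explicit rule, and we show that the second remedy can stop the crystal altogether (Example~\ref{ex:parity}).

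\smallskip\noindent{\bf Complete wetting: $\lambda\ge\lambda_2$.} Here $(f,g)=(2(1-k),0)$. As a consequence, a partially wetted crystal that reaches $\lambda=\lambda_2$ always spends a positive time in the regime (c).

\smallskip
The proofs are self-contained. We first compute exactly the least energy of a crystal over all placements of the surfactant; for completely wetted crystals the underlying identity is in \cite{CFS1}. This shows that the scheme preserves a class of sets adapted from the quasi-octagons and quasi-rectangles of \cite{CFS1,CFS2}. Instead of computing each step, we then compare it with a rigid displacement of the sides and sum over time. The fluctuations due to the surfactant cancel in the sum, and we obtain an energy-dissipation inequality in the spirit of De Giorgi (see \cite{AGS}). In the exceptional case we average over the cycles of an integer minimization problem, as is done for periodic media in \cite{BSc}. The two states of the relevant cycle already appear in \cite[Example 3.14]{CFS2}, and a Lagrange multiplier is used for a single step in \cite[Proposition 3.15]{CFS2}.

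Section~\ref{sec:formulation} contains the setting and the optimal placement of the surfactant. Section~\ref{sec:shape} describes one step of the scheme. In Section~\ref{sec:limit} we pass to the limit and give examples.

\section{Formulation of the problem and preliminary results}\label{sec:formulation}

\subsection{Notation}
We set $\NN=\{1,2,\dots\}$, $\NN_0=\NN\cup\{0\}$ and
\[\sigma=1-k,\qquad\kappa=1+k,\qquad h=\e/\zeta,\]
so that $\sigma+\kappa=2$ and $\sigma<\kappa$. Indices $i$ are taken modulo $4$. For $a\in\rr^4$ we write $\Sigma a=a_1+\dots+a_4$. Inequalities, $\vee$, $\wedge$ and sums with scalars act componentwise, and $\uno_i$ is the $i$-th basis vector of $\rr^4$. The positive constants $c,C$ do not depend on $\e$ or on the time step, and $\e$ is always sufficiently small.

For $y\ge0$ let $\fl y=[y-1,y]$ if $y\in\NN$, and $\fl y=\{\lfloor y\rfloor\}$ otherwise. Let $G\colon[0,\infty)\to\rr$ be the piecewise affine interpolation of $G(n)=n(n+1)/2$, $n\in\NN_0$. It is convex, with slope $n$ on $(n-1,n)$. Hence for $L>0$ and $f\ge0$
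\begin{equation}\label{eq:argmin}
\operatorname*{arg\,min}_{y\ge0}\ \bigl(LG(y)/\zeta-fy\bigr)=\fl{\zeta f/L}.
\end{equation}

Let $\nu_1=(0,-1)$, $\nu_2=(-1,0)$, $\nu_3=(0,1)$, $\nu_4=(1,0)$ and $\omega_i=\nu_i+\nu_{i+1}$. We define
\[R(a)=\{x:x\cdot\nu_i\le a_i\ \forall i\},\quad O(a,b)=\{x\in R(a):x\cdot\omega_i\le b_i\ \forall i\},\quad L_i(a)=\{x:x\cdot\nu_i=a_i\}.\]
These are subsets of $\rr^2$ or of $\ZZ^2$, according to the context. An \emph{octagon} is a set $O(a,b)$ for which the numbers
\begin{equation}\label{eq:lengths}
P_i=b_{i-1}+b_i-2a_i,\qquad Q_i=a_i+a_{i+1}-b_i
\end{equation}
are non-negative. Its sides have lengths $P_i$ and $\sqrt2Q_i$, and it is \emph{non-degenerate} if they are all positive. Note that $\lambda_2=\Sigma b$ and $\lambda_1+\lambda_2=2\Sigma a$.

\subsection{Setting of the problem}
For a configuration $u$ let $I_u=\{u=1\}$, $Z_u=\{u=0\}$ and $J_u=I_u\cup Z_u$; these sets are always finite. As in \cite{CFS1,CFS2}, a \emph{minimizing movement} is a sequence $(u_j)_{j\ge0}$ such that $u_{j+1}$ minimizes
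\[u\mapsto\E_\e(u)+\frac1\tau\Bigl(\sum_{p\in I_u\triangle I_{u_j}}\e^2d_1(p,\partial I_{u_j})+\e^\gamma\bigl|\#Z_u-\#Z_{u_j}\bigr|\Bigr),\qquad\tau=\zeta\e.\]
Here $d_1(p,\partial I)$ is the $\ell^1$-distance of $p$ from $\e\ZZ^2\setminus I$ if $p\in I$, and from $I$ otherwise. We write $I_j=I_{u_j}$.

Switching one site between $0$ and $-1$ changes $\E_\e$ by at most $8\e$, and changes the last term by $\e^{\gamma-1}/\zeta$. Since $\gamma<2$, it follows that $\#Z_{u_j}=N$ for all $j$, where $N=\#Z_{u_0}$ (this is \cite[Lemma 5.1]{CFS1}). We assume throughout that $\e N\to\lambda\in[0,\infty)$.

From now on we rescale the lattice to $\ZZ^2$. Let $\Per X$ be the number of bonds leaving $X$, and let $\dry(u)$ be the number of bonds joining the phases $1$ and $-1$. Charging $\sigma/2$ to each of the four bonds of every surfactant particle, we find $\E_\e(u)/\e=2\sigma N+E(u)$, where
\begin{equation}\label{eq:E}
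E(u)=\frac\sigma2\bigl(\Per I_u+\Per J_u\bigr)+\kappa\dry(u).
\end{equation}
Thus, among configurations with $\#Z_u=N$, the configuration $u_{j+1}$ minimizes
\begin{equation}\label{eq:scheme}
E(u)+\D(I_u,I_j),\qquad\D(X,I_j)=h\sum_{x\in X\triangle I_j}\delta(x),\qquad\delta(x)=d_1(x,\partial I_j)\in\NN.
\end{equation}

\subsection{Discrete sets}
For a finite set $X\neq\emptyset$ let $a_i(X)=\max_Xx\cdot\nu_i$ and $b_i(X)=\max_Xx\cdot\omega_i$. Define $P_i(X)$ and $Q_i(X)$ by \eqref{eq:lengths}, and set $R(X)=R(a(X))$. The \emph{slices} of $X$ are the sets $S_i(X)=X\cap L_i(a(X))$, and $s_i(X)=\#S_i(X)$. We set $\Pi(a)=2\Sigma a+4=\Per R(a)$ and
\[\Pi(X)=\Pi(a(X)),\qquad B(X)=\Sigma b(X)+4,\qquad K(X)=\Sigma Q(X)=\Pi(X)-B(X),\]
\[M(X)=\max\{\Pi(X)-2N,\ B(X)-N,\ 0\}.\]
The three terms attain the maximum for $N\le K$, $K\le N\le B$ and $N\ge B$, respectively. Moreover
\begin{equation}\label{eq:slices}
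\sum_is_i(X)\le\sum_i(P_i(X)+1)=\Pi(X)-2K(X).
\end{equation}

\begin{definition}
A set is \emph{convex along lines} if its rows and columns are discrete segments. It is a \emph{staircase set} if it is also finite and connected by nearest-neighbour paths. A staircase set $X$ is
\begin{itemize}
\item a \emph{quasi-octagon} if $O(a-1,b)\subset X\subset O(a,b)$ for some integer $(a,b)$, or equivalently for $(a,b)=(a(X),b(X))$;
\item a \emph{wet quasi-rectangle} if $\Pi(X)\le N$ and $\#(R(X)\setminus X)\le N$.
\end{itemize}
\end{definition}

In every row and column that meets $X$, we call \emph{extreme} the two bonds that point outwards from the first and the last point of $X$. A \emph{kink} is a point which is the outer end of two extreme bonds, necessarily one horizontal and one vertical. A connected set $X$ has $\Pi(X)$ extreme bonds. Hence $\Per X\ge\Pi(X)$, with equality if and only if $X$ is a staircase set. We denote by $\partial^+X$ the set of points outside $X$ with a neighbour in $X$.

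\begin{lemma}\label{lem:sets}
\begin{itemize}
\item[(i)] If $X$ is a staircase set, every $x\in R(X)\setminus X$ is the vertex of a closed quadrant that does not meet $X$.
\item[(ii)] A connected set $X$ has at most $K(X)$ kinks. A quasi-octagon has exactly $K(X)$ kinks, and $\#\partial^+X=B(X)$.
\item[(iii)] If $X\subset X'$ are staircase sets, there are staircase sets of every intermediate cardinality between them.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the two half-lines bounding a quadrant miss a connected set, and that the set has a point outside the quadrant. Then it misses the whole quadrant. This proves (i).

For (ii), put the origin at the lower left corner of $R(X)$ and choose $y\in X$ with $y_1+y_2=Q_1(X)$. If $z$ is a kink whose right and upper neighbours are in $X$, the lower left quadrant at $z$ misses $X$. Hence $0\le z_1<y_1$ or $0\le z_2<y_2$. Each row and each column contains at most one such kink, so there are at most $Q_1(X)$ of them. The other corners are alike. A quasi-octagon has one such kink if $Q_1=1$. If $Q_1\ge2$, it has one in the first row, one in the first column and $Q_1-2$ along the diagonal. Finally $\#\partial^+X=\Pi-K=B$.

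For (iii) it suffices to add one point of $X'\neq X$ to $X$. If $X'\cap R(X)=X$, we add a point of $X'$ adjacent to $X$; both $\Per$ and $\Pi$ increase by $2$. Otherwise some point of $X'\setminus X$ has points of $X$ in its row and in its column, say to its right and above it. Take such a point $x$ with $x_1+x_2$ maximal. Its right and upper neighbours are in $X'$ by convexity, and then in $X$ by (i) and maximality. Adding $x$ changes neither $\Per$ nor $\Pi$.
\end{proof}

\subsection{Optimal placement of the surfactant}
For an integer vector $a\ge a(X)$ and $\chi\in\NN_0^4$ we define
\[\en(X,a,\chi)=\sigma\Pi(a)+\sigma\Sigma\chi+\kappa\max\Bigl\{M(X),\sum_{i:\,\chi_i=0}\#(X\cap L_i(a))\Bigr\}.\]
The integer $\chi_i$ counts the lines occupied by surfactant beyond the $i$-th side of $R(a)$. If the sum exceeds $M(X)$, raising a suitable $\chi_i$ from $0$ to $1$ lowers $\en$, because $\kappa>\sigma$. Repeating this operation we reach, for $a=a(X)$,
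\begin{equation}\label{eq:feasible}
\sum_{i:\,\chi_i=0}s_i(X)\le M(X),\qquad\text{so that}\qquad\en(X,a,\chi)=\sigma\Pi(X)+\kappa M(X)+\sigma\Sigma\chi.
\end{equation}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $\#Z_u=N$, let $X$ be a connected component of $I_u$, and let $a=a(X)$. There is $\chi\in\NN_0^4$ satisfying \eqref{eq:feasible} such that $\#I_u+N\le\#R(a+\chi)$ and
\[E(u)\ge\en(X,a,\chi)+\frac\sigma2\bigl(\Per I_u-\Pi(a)\bigr).\]
\end{lemma}
\begin{proof}
Let $\chi_i$ be the number of lattice lines $\{x\cdot\nu_i=t\}$, $t>a_i$, that meet $J_u$. Counting the rows and columns of $J_u$ gives $\#J_u\le\#R(a+\chi)$ and $\Per J_u\ge\Pi(a)+2\Sigma\chi$. If $\chi_i=0$, the outer neighbours of $S_i(X)$ are in the phase $-1$. Hence $\dry(u)\ge\sum_{\chi_i=0}s_i(X)$.

An extreme bond of $X$ is counted in $\dry(u)$ unless it ends in $Z_u$. By Lemma~\ref{lem:sets}(ii), at most $N+\min\{N,K(X)\}$ extreme bonds end in $Z_u$. Hence $\dry(u)\ge M(X)$. We insert these bounds in \eqref{eq:E} and raise $\chi$ until \eqref{eq:feasible} holds.
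\end{proof}

\begin{lemma}[Upper bound]\label{lem:upper}
Let $X$ be a quasi-octagon, or a staircase set with $\Pi(X)\le N$. Let $a\ge a(X)$ and $\chi\in\NN_0^4$ satisfy
\begin{equation}\label{eq:room}
\#X+N\le\#R\bigl(a+(\chi\vee1)\bigr),
\end{equation}
which is automatic if $N\le\Pi(a)+4$. Then there is $v$ with $I_v=X$, $\#Z_v=N$ and $E(v)\le\en(X,a,\chi)$.
\end{lemma}
\begin{proof}
Replacing $(a,\chi)$ by $\bigl(a(X),\chi+2(a-a(X))\bigr)$ preserves \eqref{eq:room} and does not increase $\en$. So we may assume $a=a(X)$, and then also \eqref{eq:feasible}. Let $X_1$ be the union of $X$ and its kinks, and let $X_2=X\cup(\partial^+X\cap R(a+\chi))$. Then $X\subset X_1\subset X_2\subset R(a+\chi)$ are staircase sets. By Lemma~\ref{lem:sets}(iii) they belong to a chain of staircase sets that grows one point at a time. We take as $J_v$ the set of the chain with $\#X+N$ points; it has $\Per J_v\le\Pi(a)+2\Sigma\chi$. It remains to check that this set exists and that $\dry(v)=M(X)$.

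If $M(X)=0$, then $\chi\ge1$ and $N\ge\#\partial^+X$. So $J_v$ exists by \eqref{eq:room} and contains $\partial^+X$, and $\dry(v)=0$. If $M(X)>0$, then $X$ is a quasi-octagon. Either $N\le K$, or $N=B-M\le B-\sum_{\chi_i=0}s_i=\#(X_2\setminus X)$. In both cases $J_v\subset X_2$ and $\dry(v)=\Pi-N-\min\{N,K\}=M(X)$.
\end{proof}

\section{The shape of the minimizers}\label{sec:shape}

\begin{definition}\label{def:regular}
Given $c_0,c_1,c_2>0$, a staircase set $X$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $\Pi(X)\le1/(c_0\e)$ and $P_i(X)\ge c_0/\e$ for all $i$;
\item[(R2)] $X$ is a quasi-octagon or a wet quasi-rectangle;
\item[(R3)] $s_i(X)\ge c_2/\e$ for all $i$;
\item[(R4)] if $K(X)<N<B(X)$, then $Q_i(X)\ge c_1/\e$ for all $i$.
\end{itemize}
\end{definition}

In this section $I_0$ is a regular set, and the superscript $0$ marks the quantities associated with it. We write $\D(X)=\D(X,I_0)$ and
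\[\ell=\lceil\e^{-3/4}\rceil,\qquad O_l=O(a^0-l,b^0-2l).\]
The constants $c,C$ may depend on $k,\zeta,\lambda,c_0,c_1$. Only the smallness of $\e$ depends on $c_2$.

\begin{lemma}\label{lem:regular}
\begin{itemize}
\item[(i)] For $\ell\le l\le3\ell$ we have $O_l\subset I_0$ and $\delta\ge l/2$ on $O_l$. Let $\theta\in(0,1)$, and let a lattice line parallel to $\nu_i$ cross the $i$-th parallel side of $O(a^0,b^0)$ at distance at least $\theta/\e$ from its ends. Then its last point in $I_0$ is within $C/\theta$ of that side.
\item[(ii)] If $a\ge a^0-C$ and $0\le l\le C$, then $\{x\in I_0\cap R(a):\delta(x)>l\}$ is a staircase set.
\item[(iii)] If $I_0$ and $X$ are quasi-octagons, $a(X)\ge a^0-C$ and $b(X)\ge b^0-7\ell$, then $I_0\cap X$ is a quasi-octagon.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is clear for a quasi-octagon. For a wet quasi-rectangle, let $x\in R(a^0)\setminus I_0$. By Lemma~\ref{lem:sets}(i), the product of the distances from $x$ to a suitable horizontal side and a suitable vertical side of $R(a^0)$ is at most $N\le C/\e$. Both claims follow.

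The set in (ii) is the intersection of a rectangle with translates of $I_0$, so it is convex along lines. It contains the connected set $O_\ell$. A point $x$ of the set is therefore joined to $O_\ell$ if its row or its column meets $O_\ell$. Otherwise $x$ is within $\ell$ of two sides of $R(a^0)$, say the left and the bottom one. By (R3), the column through the midpoint of $S_1(I_0)$ is at distance of order $1/\e$ from both vertical sides. It meets $O_\ell$, and so it lies in $I_0$ up to a height of order $1/\e$. By convexity, the $\ell^1$-ball of radius $l$ centred at $x$ can be slid to the right inside $I_0$ until the column of its centre meets $O_\ell$. This proves (ii).

In (iii) let $a'=a^0\wedge a(X)$ and $b'=b^0\wedge b(X)$. The set $I_0\cap X$ is convex along lines and lies between $O(a'-1,b')$ and $O(a',b')$. Each of its points belongs or is adjacent to the connected set $O(a'-1,b')$, except possibly a corner $x$ of $R(a')$, say the lower left one. By the sliding argument, the right and upper neighbours of $x$ are in $I_0$. The staircase set $X$ contains $x$ and $x+(1,1)$, hence one of these two neighbours. So $I_0\cap X$ is connected.
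\end{proof}

The next proposition shows that regularity propagates as long as the parallel sides remain long.

\begin{proposition}\label{prop:step}
Given $c_0$, let $c_1$ and then $c_2$ be sufficiently small. Let $I_0$ be regular, let $u$ minimize $E(u)+\D(I_u)$ under the constraint $\#Z_u=N$, and let $I=I_u$. Then $I$ is a staircase set contained in $I_0$ which satisfies {\rm(R2)--(R4)}. It is a wet quasi-rectangle if $I_0$ is. The displacements $\alpha=a^0-a(I)$ and $\beta=b^0-b(I)$ satisfy $0\le\alpha\le C$ and $0\le\beta\le6\ell$, and $\beta\le C$ unless $I$ is a wet quasi-rectangle. Moreover
\begin{equation}\label{eq:energy}
E(u)=\sigma\Pi(I)+\kappa M(I)+\sigma\Sigma\chi,\qquad\Sigma\chi\le C,
\end{equation}
with $\chi$ as in Lemma~\ref{lem:lower}.
\end{proposition}
\begin{proof}
\emph{First step: the main component.} For $l\ge\ell$ let $V(l)=\#(O_l\setminus I)$. We modify $u$ by setting it equal to $1$ on $O_l$ and moving the displaced surfactant to a distant, almost square set. Each bond contributes at most $2$ to $E$, and a point of $O_l$ with a neighbour outside $O_l$ is not in $O_{l+1}$. By minimality and Lemma~\ref{lem:regular}(i),
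\[\frac{h\ell}2V(l)\le8\bigl(V(l)-V(l+1)\bigr)+4\sqrt{V(l)},\qquad\ell\le l\le3\ell.\]
Hence $V(l+1)\le(1-h\ell/32)V(l)$ as long as $V(l)>(16/h\ell)^2$. Since $V(\ell)\le C\e^{-2}$ and $h\ell^2\ge c\e^{-1/2}$, we get $V(2\ell)\le(16/h\ell)^2\le C\e^{-1/2}<\ell$. So one of the connected rings $O_l\setminus O_{l+1}$, $2\ell\le l<3\ell$, is contained in $I$.

Let $I^*$ be the component of $I$ containing this ring. We set $a=a(I^*)$, $b=b(I^*)$, $\alpha=a^0-a\le3\ell$ and $\beta=b^0-b\le6\ell$; the signs of $\alpha$ and $\beta$ are not yet known. Let $\chi$ be given by Lemma~\ref{lem:lower} for $X=I^*$.

\smallskip\emph{Second step: bounded displacements.} We compare $u$ with the configuration given by Lemma~\ref{lem:upper} for $X=I_0$; a bounded vector suffices in \eqref{eq:room}. This gives
\begin{equation}\label{eq:apriori}
\sigma\Sigma\chi+\frac\sigma2\bigl(\Per I-\Pi(a)\bigr)+\D(I)\le C+2\sigma\Sigma\alpha+\kappa\bigl(M^0-M(I^*)\bigr).
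\end{equation}
Let $r=\max_i\{1,\alpha_i,\beta_i\}$ if $K^0<N<B^0$, and $r=\max_i\{1,\alpha_i\}$ otherwise. In either case $M^0-M(I^*)\le8r$, so the right-hand side is at most $Cr$. Thus $\Per(I\setminus I^*)\le Cr$ and $\#(I\setminus I^*)\le Cr^2$.

If $r>1$, the side that realizes $r$ has length at least $c/\e$, by (R1) or (R4). If $r$ exceeds a suitable constant, Lemma~\ref{lem:regular}(i) shows that $I_0\setminus O(a,b)$ contains $cr/\e$ points with $\delta\ge cr$. Since $r\le6\ell\ll1/\e$, at most half of them lie in $I$. Hence $cr^2\le\D(I)\le Cr$, that is, $r\le C$. Going back to \eqref{eq:apriori} we obtain
\[|\alpha_i|\le C,\qquad\Sigma\chi\le C,\qquad\#(I\setminus I^*)\le C,\qquad\D(I)\le C.\]
The points of $I_0\setminus O(a-1,b)$ have $\delta\le C\ell$. So any bounded number of them contributes $O(\e^{1/4})$ to $\D$.

We shall use the following consequence of Lemma~\ref{lem:lower}. Suppose that some $v$ with $\#Z_v=N$ satisfies
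\begin{equation}\label{eq:test}
E(v)\le\en(I^*,a,\chi),\qquad\D(I_v)\le\D(I)+O(\e^{1/4}).
\end{equation}
Then the integer $\Per I-\Pi(a)$ vanishes, so $I=I^*$ is a staircase set.

\smallskip\emph{Third step: the case $\Pi(a\wedge a^0)\le N$.} Let $\chi'=\chi\vee1$. By \eqref{eq:feasible} and $\kappa>\sigma$ we have $\sigma\Pi(a)+\sigma\Sigma\chi'\le\en(I^*,a,\chi)$. Set
\[Y=I_0\cap R(a),\qquad m=\min\{\#Y,\ \#R(a+\chi')-N\}\ge\#(I\cap Y)\ge\#I_0-C/\e.\]
The sets $Y_l=Y\cap\{\delta>l\}$ have at most $\#I_0-cl/\e$ points. Hence $\#Y_{l+1}\le m\le\#Y_l$ for some $l\le C$. Lemmas~\ref{lem:regular}(ii) and \ref{lem:sets}(iii) give a staircase set $X$ with $Y_{l+1}\subset X\subset Y_l$ and $\#X=m$. It maximizes $\sum_X\delta$ among the subsets of $Y$ with at most $m$ points. Therefore
\[\D(X)\le\D(I\cap Y)\le\D(I)+O(\e^{1/4}).\]
Since $\Pi(X)\le N$, Lemma~\ref{lem:upper} for $(X,a,\chi')$ gives \eqref{eq:test}. So $I=I^*\subset R(a)$.

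Now $\D(X)\le\D(I\cap Y)\le\D(I)$ with no error. By minimality both inequalities are equalities, so $I\subset Y$ and $\#I=m$. Consequently either $I=I_0\cap R(a)$, or $\#(R(a)\setminus I)\le\#R(a+\chi')-\#I=N$. In the first case $I$ is a quasi-octagon if $I_0$ is, and a wet quasi-rectangle if $I_0$ is. In the second case $I$ is a wet quasi-rectangle.

\smallskip\emph{Fourth step: the case $\Pi(a\wedge a^0)>N$.} Now $I_0$ is a quasi-octagon and \eqref{eq:room} is automatic. From $I_0\cap O(a,b)$ we delete the corners of $R(a\wedge a^0)$. Then, on each line $L_i(a)$, we keep only the $s_i(I^*)$ points with the largest $\delta$, or all points if there are fewer. They can be chosen to form a segment, because the sets $I_0\cap\{\delta>l\}$ are convex along lines. The resulting set $X$ is a quasi-octagon with $\en(X,a,\chi)\le\en(I^*,a,\chi)$. It contains $I_0\cap O(a-1,b)$ up to four corners, and on each $L_i(a)$ it carries as much weight $\delta$ as $I^*\cap I_0$, again up to corners. So \eqref{eq:test} holds, and $I=I^*$ is a staircase set.

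The set $I\cup O(a-1,b)$ is then a quasi-octagon with the same slices as $I$. By Lemma~\ref{lem:regular}(iii), $X'=I_0\cap(I\cup O(a-1,b))$ is a quasi-octagon too, and $\en(X',a,\chi)\le E(u)$. Since $\D(X')<\D(I)$ unless $X'=I$, we conclude that $I$ is a quasi-octagon contained in $I_0$.

In both cases we have proved $I\subset I_0$ and (R2). Lemmas~\ref{lem:lower} and \ref{lem:upper} for $X=I$ give \eqref{eq:energy}.

\smallskip\emph{Fifth step: proof of {\rm(R3)}.} We apply Lemma~\ref{lem:upper} to $(I\setminus S_i(I),\,a-\uno_i,\,\chi+\uno_i)$. Condition \eqref{eq:room} is inherited from $I$ if $\chi_i\ge1$. If $\chi_i=0$, then $M(I)>0$, so $N<\Pi(a)$ and the condition is automatic. The energy drops by at least $\sigma$, while $\delta\le\alpha_i+1$ on $S_i(I)$. Thus $\sigma\le hs_i(I)(\alpha_i+1)$, which gives (R3) for small $c_2$.

\smallskip\emph{Sixth step: the bound on $\beta$.} Suppose that $I$ is not a wet quasi-rectangle, so that $I_0$ and $I$ are quasi-octagons. By the second step we may assume that $N\le K^0$ or $N\ge B^0$. We may also assume that $\beta_i\ge\alpha_i+\alpha_{i+1}+3$ for some $i$. Then $Q_i(I)\ge3$, and the quasi-octagon $X=I_0\cap O(a,b+\uno_i)$ strictly contains $I$. In particular $I\ne I_0\cap R(a)$, so $\Pi(a)>N$ by the third step. Since $\D(X)<\D(I)$, minimality implies $\en(X,a,\chi'')>E(u)$ for every $\chi''$.

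If $N\ge B^0$, then $M(X)=M(I)=0$ and $\chi\ge1$, and the choice $\chi''=\chi$ gives a contradiction. So $N\le K^0$. If $K(I)>N$, then $K(X)\ge N$, and \eqref{eq:slices} gives $\sum_is_i(X)\le\Pi(a)-2N=M(X)=M(I)$. Now $\chi''=0$ gives a contradiction. Hence $K(I)\le N\le K^0$. Since
\begin{equation}\label{eq:K}
K(I)=K^0+\Sigma\beta-2\Sigma\alpha,
\end{equation}
we get $\Sigma\beta\le2\Sigma\alpha\le C$.

\smallskip\emph{Seventh step: proof of {\rm(R4)}.} Let $K(I)<N<B(I)$. Then $I_0$ and $I$ are quasi-octagons, and \eqref{eq:room} is automatic below. We first bound $\alpha$ independently of $c_1$. The quasi-octagon $X=I_0\cap O(a^0,b)$ contains $I$, and $\en(X,a^0,(1,1,1,1))\le E(u)+4\Sigma\alpha+4\sigma$. Hence
\[\frac{c_0}{2\zeta}\sum_iG\bigl((\alpha_i-1)^+\bigr)\le\D(I)-\D(X)\le4\Sigma\alpha+4\sigma.\]
It follows that $\Sigma\alpha\le C_0$, where $C_0$ depends only on $c_0$ and $\zeta$.

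Next, fix $i$ and remove from $I$ its points with $x\cdot\omega_i=b_i$. If some component of $\chi$ vanishes, remove also one end point of the corresponding slice. Then $M$ drops by one, \eqref{eq:feasible} still holds, and $\en$ drops by $\kappa$. By minimality,
\[\kappa\le h(Q_i(I)+1)(\beta_i+1)+C\e.\]
Suppose that $Q_i(I)<c_1/\e$. Then $\beta_i+1\ge\kappa\zeta/(2c_1)$, and for small $c_1$ this yields $\beta_i>2C_0\ge2\Sigma\alpha$. So $Q_i^0=Q_i(I)-\beta_i+\alpha_i+\alpha_{i+1}<c_1/\e$. Moreover $K^0<K(I)<N<B(I)\le B^0$ by \eqref{eq:K}. This contradicts (R4) for $I_0$.
\end{proof}

\section{The limit flow}\label{sec:limit}

Let $A\subset\rr^2$ be a non-degenerate octagon, and let $A_\e$ be octagons converging to $A$ in the Hausdorff distance. We consider any minimizing movements whose phase $1$ is initially $A_\e\cap\e\ZZ^2$, with $\e N\to\lambda$. We write $a^j=a(I_j)$, $b^j=b(I_j)$, $\alpha^j=a^j-a^{j+1}$ and $\beta^j=b^j-b^{j+1}$. We let $A_\e(t)$ be the union of the squares of side $\e$ centred at the points of $\e I_{\lfloor t/\tau\rfloor}$.

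\subsection{Compactness and the energy-dissipation inequality}\label{sub:edi}
For small $c_0,c_1,c_2$ the initial sets are regular. By Proposition~\ref{prop:step}, the sets $I_j$ remain regular until some $P_i(I_j)$ falls below $c_0/\e$. Up to that step, $\alpha^j\le C$. Also $\beta^j\le C$ until the sets become wet quasi-rectangles. At that moment $b^j$ jumps by at most $6\ell$, and afterwards $Q_i(I_j)\le C\e^{-1/2}$, because $R(I_j)\setminus I_j$ contains a triangle with $Q_i(Q_i+1)/2$ points.

We apply the Arzel\`a--Ascoli theorem and a diagonal argument for $c_0\to0$. From any sequence $\e\to0$ we obtain a subsequence and a time $T^*\in(0,\infty]$ such that
\[\e\bigl(a^{\lfloor t/\tau\rfloor},b^{\lfloor t/\tau\rfloor}\bigr)\to(a(t),b(t))\qquad\text{locally uniformly in }[0,T^*).\]
The limit is locally Lipschitz and non-increasing, and $P_i(t)>0$ on $[0,T^*)$. If $T^*<\infty$, then $\min_iP_i(t)\to0$ as $t\to T^*$. By Lemma~\ref{lem:regular}(i), $A_\e(t)$ converges locally uniformly in the Hausdorff distance to the octagon $A(t)=O(a(t),b(t))$. By (R4),
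\begin{equation}\label{eq:long}
\lambda_1(t)<\lambda<\lambda_2(t)\ \Longrightarrow\ \min_iQ_i(t)\ge c_1>0,
\end{equation}
where $c_1$ is uniform on compact subsets of $[0,T^*)$. We set
\[\alpha(t)=-\zeta\dot a(t)\ge0,\qquad\beta(t)=-\zeta\dot b(t)\ge0.\]

By \eqref{eq:energy}, $\e E(u_{\lfloor t/\tau\rfloor})$ converges for $t>0$ to the \emph{relaxed energy}
\[\E(t)=\max\bigl\{4\Sigma a-2\kappa\lambda,\ \ 2\sigma\Sigma a+\kappa(\Sigma b-\lambda),\ \ 2\sigma\Sigma a\bigr\}.\]
The three terms have the form $f\Sigma a+g\Sigma b+\text{const}$, with
\[(f,g)=(4,0),\qquad(2\sigma,\kappa),\qquad(2\sigma,0).\]
They attain the maximum for $\lambda\le\lambda_1$, $\lambda_1\le\lambda\le\lambda_2$ and $\lambda\ge\lambda_2$, respectively. The corresponding pair is then called \emph{active}. For $m,n\in[0,\infty)^4$ let
\[\Theta_t(m,n)=\max_{(f,g)\text{ active}}(-f\Sigma m-g\Sigma n),\qquad\Psi_t(m,n)=\frac1\zeta\sum_i\bigl(P_i(t)G(m_i)+Q_i(t)G(n_i)\bigr).\]
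Thus $\Theta_t$ is the derivative of the relaxed energy in the direction $-(m,n)$.

A time $t\in(0,T^*)$ is \emph{good} if $a$, $b$ and $\E$ are differentiable at $t$. Almost every time is good. At a good time all the active terms have the same derivative, so
\begin{equation}\label{eq:chain}
\zeta\dot\E=-f\Sigma\alpha-g\Sigma\beta\quad\text{for every convex combination $(f,g)$ of active pairs.}
\end{equation}

In the next two proofs we fix a good time $t_0$ and a small $\eta>0$. We consider the steps $j_0\le j<j_1$, where $j_0=\lfloor t_0/\tau\rfloor$ and $j_1=\lfloor(t_0+\eta)/\tau\rfloor$. The symbol $o(1)$ denotes a quantity that vanishes, uniformly in these $j$, as first $\e\to0$ and then $\eta\to0$. Limit quantities are evaluated at $t_0$.

\begin{proposition}[Energy-dissipation inequality]\label{prop:edi}
At every good time,
\[\zeta\dot\E+\Psi_t(\alpha,\beta)\le\Theta_t(m,n)+\Psi_t(m,n)\qquad\text{for all }m,n\in\NN_0^4.\]
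\end{proposition}
\begin{proof}
\emph{First step: competitors.} We claim that
\begin{equation}\label{eq:U}
E(u_{j+1})+\D(I_{j+1},I_j)\le E(u_j)+\Theta(m,n)+\Psi(m,n)+o(1).
\end{equation}
Let $\chi$ be the vector in \eqref{eq:energy} for $u_j$. We apply Lemma~\ref{lem:upper} to a triple $(X,a^j-m,\chi)$.

Suppose first that $I_j$ is a quasi-octagon. Let $S_i'$ be the slice $S_i(I_j)$ shortened by $\lceil\e^{-2/3}\rceil$ points at each end. Let $X\subset I_j$ be the quasi-octagon obtained from $O(a^j-m,b^j-n)$ by keeping on each line $L_i(a^j-m)$ only the segment $S_i'-m_i\nu_i$.

Condition \eqref{eq:room} holds for $X$. Indeed, if some $Q_i(I_j)$ exceeds $C\e^{-1/2}$ with $C$ large, then $\#(R(a^j-m)\setminus X)\ge N$. Otherwise we start from the same condition for $(I_j,a^j,\chi)$. The frame $R(a^j+(\chi\vee1))\setminus R(a^j)$ and the corner triangles change by $O(\e^{-1/2})$ points under the displacement, whereas the shortening frees at least $\e^{-2/3}$ points.

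The shortening also preserves \eqref{eq:feasible}, since $M$ changes by $O(1)$. For small $\eta$, only the terms active at $t_0$ can attain the maximum defining $M$. Therefore $\en(X,a^j-m,\chi)\le E(u_j)+\Theta(m,n)$. Up to $O(\e^{-2/3})$ points of bounded depth, $I_j\setminus X$ consists of $m_i$ layers along each parallel side and $n_i$ layers along each diagonal, and $\delta\le l$ on the $l$-th layer. So $\D(X,I_j)\le\Psi(m,n)+o(1)$, and \eqref{eq:U} follows.

Suppose now that $I_j$ is a wet quasi-rectangle. For small $\eta$ this forces $Q(t_0)=0$ and $\lambda\ge\lambda_2(t_0)$, so $\Theta(m,n)\ge-2\sigma\Sigma m$. We delete $m_1+m_3$ consecutive rows and $m_2+m_4$ consecutive columns through the centre of $R(a^j)$. We then translate the four remaining parts so that they fit together in $R(a^j-m)$. By Lemma~\ref{lem:regular}(i), the deleted lines contain $O(1)$ points of $R(a^j)\setminus I_j$. After removing $O(1)$ further points from the end of a slice, we thus obtain a staircase set $X$ satisfying \eqref{eq:room}. Since $\chi\ge1$, we have $\en(X,a^j-m,\chi)=E(u_j)-2\sigma\Sigma m$.

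All points of $X\triangle I_j$ have bounded $\delta$. The boundary of $I_j$ has $O(\e^{-1/2})$ vertices, by Lemma~\ref{lem:sets}(ii). A straight piece with outer normal $\nu_i$ that is longer than a suitable constant lies in the half of $R(a^j)$ next to the $i$-th side, because $\#(R(a^j)\setminus I_j)\le N$. Hence, away from the vertices and from the deleted lines, each such piece has moved inwards by $m_i$ layers. Again $\D(X,I_j)\le\Psi(m,n)+o(1)$, and \eqref{eq:U} follows.

\smallskip\emph{Second step: lower bound for the dissipation.} Fix a small $\theta>0$. Consider the lattice lines parallel to $\nu_i$ which, after scaling by $\e$, cross the $i$-th parallel side of $A(t_0)$ at distance at least $\theta$ from its ends. Let $\eta$ be small with respect to $\theta$. On such a line $p$, let $\varphi_j(p)$ be the largest value of $x\cdot\nu_i$ in $I_j$.

By Lemma~\ref{lem:regular}(i), $0\le a_i^j-\varphi_j\le C/\theta$. Since $I_j$ is a staircase set, $\varphi_j$ is unimodal, so it has a bounded number of jumps. The number $y_j(p)=\varphi_j(p)-\varphi_{j+1}(p)$ of points removed at this end of $p$ is bounded too. On all lines except a bounded number, these points therefore have $\delta=1,\dots,y_j(p)$ and contribute $hG(y_j(p))$ to $\D(I_{j+1},I_j)$. Moreover
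\[\sum_{j=j_0}^{j_1-1}y_j(p)=a_i^{j_0}-a_i^{j_1}+O(1/\theta).\]

If $Q_i(t_0)>0$, the sets $I_j$ are quasi-octagons. The central part of the $i$-th diagonal then contributes at least $(Q_i-C\theta)G(\beta_i^j)/\zeta$. The regions used for different sides are disjoint. By Jensen's inequality,
\[\frac1{j_1-j_0}\sum_{j=j_0}^{j_1-1}\D(I_{j+1},I_j)\ge\Psi(\alpha,\beta)-C\theta-o(1).\]
We sum \eqref{eq:U} over $j$ and divide by $j_1-j_0$. The energy terms telescope to $\zeta\dot\E+o(1)$. We conclude by letting $\e$, $\eta$ and $\theta$ tend to zero, in this order.
\end{proof}

\subsection{Stage three: the parity constraint}
Let an octagon be non-degenerate and satisfy $\lambda_1=\lambda$. For $g\in[0,\kappa]$ we define the box
\[\B(g)=\prod_i\fl{\zeta(4-2g)/P_i}\times\prod_i\fl{\zeta g/Q_i}\subset\rr^4\times\rr^4,\]
which has integer vertices. Let $\rho(g)$ be the interval of values of $\Sigma n-2\Sigma m$ for $(m,n)\in\B(g)$. The map $\rho$ has closed graph, and $\max\rho(g)\le\min\rho(g')$ for $g<g'$. We call $g$ \emph{balanced} if $0\in\rho(g)$.

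\begin{definition}\label{def:frustrated}
The octagon is \emph{frustrated} if there is a balanced $g\in(0,\kappa)$ such that no $\zeta g/Q_i$ is an integer and the vector $\bar\beta$ with $\bar\beta_i=\lfloor\zeta g/Q_i\rfloor$ has an odd sum. In this case $\rho(g)\supset[-1,1]$, so $g$ is the only balanced value. We assign \emph{prices} to the following \emph{corrections} $w$:
\[\begin{array}{c|c|c|c}
w&\ 0\ &\uno_i&-\uno_i\ \ (\text{if }\bar\beta_i\ge1)\\\hline
\text{price}&\ \kappa-g\ &\ (\bar\beta_i+1)Q_i/\zeta-g\ &g-\bar\beta_iQ_i/\zeta
\end{array}\]
We denote by $W$ the set of corrections of least price.
\end{definition}

\begin{proposition}\label{prop:frustrated}
Let $t_0$ be a good time at which $A(t_0)$ is frustrated. Then
\begin{equation}\label{eq:frustrated}
\alpha_i\in\fl{\zeta(4-2g)/P_i}\quad\text{for all }i,\qquad\beta\in\bar\beta+\conv W.
\end{equation}
\end{proposition}
\begin{proof}
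For small $\eta$ the sets $I_j$ are quasi-octagons with all sides of order $1/\e$, and $N<B(I_j)$. Thus \eqref{eq:room} is automatic. The surplus of surfactant $z_j=N-K(I_j)$ satisfies
\[z_{j+1}=z_j+2\Sigma\alpha^j-\Sigma\beta^j,\qquad\e z_j=o(1),\qquad\lim_{\e\to0}\e z_{j_0}=0.\]
For a set with surplus $z$ we have $M=B-N+z^-\ge\Pi-2K-z^+$. Hence
\begin{equation}\label{eq:reduced}
\sigma\Pi+\kappa M=(2-g)\Pi+gB+\phi(z)+\text{const},\qquad\phi(z)=(\kappa-g)z^++gz^-.
\end{equation}

\emph{First step: the slices are almost full.} Let $\mu_i^j=P_i(I_j)+1-s_i(I_j)$ be the number of points missing from the $i$-th slice, and let $Y=I_j\cap O(a^{j+1},b^{j+1})\supset I_{j+1}$. If $I_{j+1}=Y$, then $\mu_i^{j+1}\le\mu_i^j$, and $\mu_i^{j+1}=0$ when $\alpha_i^j\ge1$.

If $I_{j+1}\ne Y$, we claim that $\Sigma\mu^{j+1}\le z_{j+1}^+$. Otherwise $\sum_is_i(I_{j+1})<M(I_{j+1})$ by \eqref{eq:slices}. We could then extend a slice of $I_{j+1}$ by a point of $Y$, which does not increase $\en$ and lowers the dissipation.

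It follows that $\e\mu_i^j=o(1)$ after the first step $j\ge j_0$ at which the $i$-th parallel side moves. We call these first steps \emph{exceptional}; there are at most four. At every other step each moving side is almost full, so
\begin{equation}\label{eq:Dlower}
\D(I_{j+1},I_j)\ge\Psi(\alpha^j,\beta^j)-o(1).
\end{equation}

\emph{Second step: an integer problem.} Let $H(m,n)$ be the function $\Psi(m,n)-(4-2g)\Sigma m-g\Sigma n$ minus its minimum on $[0,\infty)^8$. By \eqref{eq:argmin}, $H$ is a sum of non-negative convex functions of one variable each, and it vanishes exactly on $\B(g)$. Moreover, if $m$ lies in the first factor of $\B(g)$, then $H(m,\bar\beta\pm\uno_i)$ is the price of $\pm\uno_i$.

Given bounded $m,n\in\NN_0^4$, let $z=z_j+2\Sigma m-\Sigma n$. Let $X$ be the set $I_j\cap O(a^j-m,b^j-n)$ with one slice shortened by $z^+$ points. By \eqref{eq:slices}, it satisfies \eqref{eq:feasible} with $\chi=0$, and $\D(X,I_j)\le\Psi(m,n)+o(1)$. We compare it with $u_{j+1}$, using \eqref{eq:energy}, \eqref{eq:reduced} and \eqref{eq:Dlower}. At a non-exceptional step we find that $(\alpha^j,\beta^j)$ minimizes
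\begin{equation}\label{eq:cell}
H(m,n)+\phi(z_j+2\Sigma m-\Sigma n)
\end{equation}
up to $o(1)$, on any fixed bounded subset of $\NN_0^8$ that contains it. After subtracting $\phi(z_j)$, these numbers range in a finite set independent of $z_j$. So for small $\eta$ and $\e$ the minimization is exact.

\smallskip\emph{Third step: the cycles.} The integer points of $\B(g)$ have $n=\bar\beta$, and $2\Sigma m-\Sigma n$ takes both values $\pm1$ on them. If $z_j\ne0$, we test \eqref{eq:cell} with a point of $\B(g)$ that moves $z_j$ one unit towards $0$. This gives
\[H(\alpha^j,\beta^j)+\phi(z_{j+1})\le\phi(z_j)-\min\{g,\kappa-g\}.\]
If $z_j=1$, the same test gives $z_{j+1}=0$ and $(\alpha^j,\beta^j)\in\B(g)$.

Let $z_j=0$. If $n\ne\bar\beta$, then \eqref{eq:cell} is at least the least price of the corrections $\pm\uno_i$. If $n=\bar\beta$, the new surplus is odd. Then \eqref{eq:cell} is at least $\kappa-g$ if that surplus is positive, and at least $g$ if it is negative. The last case is never optimal, because some $\bar\beta_i\ge1$ and the price of $-\uno_i$ is less than $g$. Each price is attained with $m$ in the first factor of $\B(g)$. Hence $\alpha^j$ lies in that factor, and one of the following holds:
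\begin{itemize}
\item $\beta^j=\bar\beta+w$ with $w\in W\setminus\{0\}$, and $z_{j+1}=0$;
\item $\beta^j=\bar\beta$, $0\in W$ and $z_{j+1}=1$.
\end{itemize}

Thus the surplus reaches $0$ within $C(|z_{j_0}|+1)$ steps, and then it runs through cycles $0\to0$ or $0\to1\to0$. Each exceptional step interrupts the cycles for a bounded number of steps. Along the cycles, $(\alpha^j,\beta^j)$ belongs to the closed convex set defined by \eqref{eq:frustrated}. The remaining steps are a fraction of the total that vanishes with $\e$. We average over $j$ and let $\e\to0$ and then $\eta\to0$.
\end{proof}

\subsection{The law of motion}
We say that \emph{the law $(f,g)$ holds} at time $t$ if, for every $i$,
\[\alpha_i\in\fl{\zeta f/P_i},\qquad\beta_i\in\fl{\zeta g/Q_i}\ \text{ if }Q_i>0,\qquad\beta_i=\alpha_i+\alpha_{i+1}\ \text{ if }Q_i=0.\]

\begin{theorem}[Limit flow]\label{thm:main}
Let $k\in(1/3,1)$, $\zeta>0$, $\gamma<2$ and $\lambda\in[0,\infty)$. Let $A_\e$ be octagons converging to a non-degenerate octagon $A$. Consider minimizing movements with $\{u_0=1\}=A_\e\cap\e\ZZ^2$ and $\e\#\{u_0=0\}\to\lambda$.

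Every sequence $\e\to0$ has a subsequence along which $A_\e(t)$ converges in the Hausdorff distance, locally uniformly in an interval $[0,T^*)$, to a shrinking octagon $A(t)$. This octagon is locally Lipschitz in time and $A(0)=A$. Either $T^*=\infty$, or the area of $A(t)$ tends to $0$ as $t\to T^*$.

Let $\alpha_i/\zeta$ and $\beta_i/(\sqrt2\zeta)$ be the inward normal velocities of the parallel and diagonal sides, and let $\lambda_1,\lambda_2$ be as in \eqref{eq:lambdas}. For almost every $t\in(0,T^*)$ the following holds.
\begin{itemize}
\item[(i)] If $\lambda<\lambda_1$, or if $\lambda=\lambda_1$ and some $Q_i=0$, the law $(4,0)$ holds.
\item[(ii)] If $\lambda_1<\lambda<\lambda_2$, all $Q_i$ are positive and the law $(2(1-k),1+k)$ holds.
\item[(iii)] If $\lambda\ge\lambda_2$, the law $(2(1-k),0)$ holds.
\item[(iv)] If $\lambda=\lambda_1$ and all $Q_i>0$, then $\Sigma\beta=2\Sigma\alpha$ and there is a balanced $g\in[0,1+k]$. If $A(t)$ is not frustrated, the law $(4-2g,g)$ holds for every balanced $g$. If $A(t)$ is frustrated, \eqref{eq:frustrated} holds.
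\end{itemize}
\end{theorem}
\begin{proof}
Convergence was proved in Subsection~\ref{sub:edi}. Let $t$ be a good time. If $Q_i(t)=0$, then $\dot Q_i(t)=0$, that is, $\beta_i=\alpha_i+\alpha_{i+1}$.

Let $(f,g)$ be a convex combination of active pairs, and set $\Phi(m,n)=\Psi_t(m,n)-f\Sigma m-g\Sigma n$. Suppose that
\begin{equation}\label{eq:criterion}
\text{some }(m,n)\in\NN_0^8\text{ minimizes }\Phi\text{ on }[0,\infty)^8\text{ and satisfies }\Theta_t(m,n)=-f\Sigma m-g\Sigma n.
\end{equation}
Then Proposition~\ref{prop:edi} and \eqref{eq:chain} give $\Phi(\alpha,\beta)\le\min\Phi$. By \eqref{eq:argmin}, the law $(f,g)$ holds. It remains to verify \eqref{eq:criterion} in each case.

In (i) we take $m_i=\lfloor4\zeta/P_i\rfloor$. We take $n_i=0$ if $Q_i>0$, and $n_i=2\Sigma m$ if $Q_i=0$. When $\lambda=\lambda_1$ this gives $\Sigma n\ge2\Sigma m$, so $\Theta_t(m,n)=-4\Sigma m$ in both situations. In (ii) only one pair is active and all $Q_i>0$ by \eqref{eq:long}, so we take the integer parts. In (iii) we take $m_i=\lfloor2\sigma\zeta/P_i\rfloor$ and $n=0$.

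In (iv) the active pairs are $(4,0)$ and $(2\sigma,\kappa)$. Their convex combinations are the pairs $(4-2g,g)$ with $g\in[0,\kappa]$, and \eqref{eq:chain} gives $\Sigma\beta=2\Sigma\alpha$. Condition \eqref{eq:criterion} holds if $\B(g)$ has an integer point with $\Sigma n=2\Sigma m$. For $g=\kappa$, the inequality $\Sigma n\le2\Sigma m$ is enough.

Suppose that no value is balanced. Since $\max\rho(0)\le0$, we then have $\max\rho(\kappa)<0$. So \eqref{eq:criterion} holds for $g=\kappa$, and $(\alpha,\beta)\in\B(\kappa)$. This contradicts $\Sigma\beta=2\Sigma\alpha$.

Now let $g$ be balanced. If $g=\kappa$, a vertex of $\B(g)$ has $\Sigma n\le2\Sigma m$. If $g=0$, then $(0,0)\in\B(g)$. If some $\zeta g/Q_i$ belongs to $\NN$, every integer in $\rho(g)$ is attained at an integer point of $\B(g)$. If none does and $\sum_i\lfloor\zeta g/Q_i\rfloor$ is even, every even integer in $\rho(g)$ is attained. In all these cases \eqref{eq:criterion} holds. The remaining case is the frustrated one, which is Proposition~\ref{prop:frustrated}.

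Finally, let $T^*<\infty$. By monotonicity the side lengths have limits at $T^*$, and we may assume $P_1\to0$. Suppose that the area does not tend to $0$. Then the widths $Q_4+P_1+Q_1$ and $P_1+2Q_1+P_2$ have positive limits, and by symmetry we may assume $Q_4\not\to0$. In all the cases (i)--(iv) we have
\[2\sigma\zeta/P_i-1\le\alpha_i\le4\zeta/P_i,\qquad\beta_i\le\kappa\zeta/Q_i+1.\]
If $Q_1\not\to0$, then $\zeta\dot P_1=2\alpha_1-\beta_4-\beta_1\to+\infty$. If $Q_1\to0$, then $P_2\not\to0$ and $\zeta(\dot P_1+\dot Q_1)=\alpha_1-\alpha_2-\beta_4\to+\infty$. Both are impossible for a positive function that tends to $0$.
\end{proof}

\begin{remark}\label{rem:gradient}
Unless $A(t)$ is frustrated, the proof shows that $(\alpha,\beta)$ minimizes $\Theta_t+\Psi_t$ on $[0,\infty)^8$. In this sense the limit is the gradient flow of the relaxed energy for the dissipation potential $\Psi$.

In each regime the velocities are uniquely determined outside a locally finite union of hyperplanes in the side lengths. In (iv), for instance, it suffices that the numbers $0$, $\kappa$, $2-lP_i/(2\zeta)$ and $lQ_i/\zeta$ with $l\in\NN$ be distinct, and that $W$ be a single point. Then at most one factor of $\B(g)$ is a non-trivial interval, and the constraint fixes its value.
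\end{remark}

\begin{remark}\label{rem:gap}
Suppose that $\lambda<\lambda_2(0)$, and that $T<T^*$ is the first time at which $\lambda_2(T)=\lambda$. By \eqref{eq:long}, all $Q_i(T)$ are positive. By (iii), $\zeta\dot\lambda_2=-\Sigma\beta=0$ from time $T$ until a diagonal vanishes. So the interval on which $\lambda_2=\lambda$, left undescribed in \cite[Remark 3.20]{CFS2}, has positive length whenever it is reached.
\end{remark}

The first example shows that both remedies to the parity constraint occur, and that the exception in Remark~\ref{rem:gradient} cannot be removed.

\begin{example}[Half-integer velocity and pinning by parity]\label{ex:parity}
Let $\zeta=1$, $k=1/2$ and $p\in(1,2)$. Take the octagon $A$ with
\[P=(p,\,14,\,p+7,\,5),\qquad Q=(1,\,2,\,2,\,10),\qquad\lambda=\lambda_1=15.\]
For shapes close to $A$, (i) gives $\dot\lambda_1<0$ where $\lambda_1>\lambda$, and (ii) gives $\dot\lambda_1=1$ where $\lambda_1<\lambda$. Hence $\lambda_1(t)=\lambda$ as long as $A(t)$ stays close to $A$.

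These shapes are frustrated, with $g=2-P_1/2$ and $\bar\beta=\uno_1$. Moreover $\alpha_1\in[0,1]$ and $\alpha_2=\alpha_3=\alpha_4=0$. At $A$ the correction $0$ has price $(p-1)/2$ and the correction $-\uno_1$ has price $(2-p)/2$. All the others cost at least $p/2$.

If $p<3/2$, then $W=\{0\}$. For small times $\beta=\uno_1$ and $\alpha=\frac12\uno_1$.

If $p>3/2$, then $W=\{-\uno_1\}$. So $\alpha=\beta=0$, and $A(t)=A$ for all $t$. Yet $A$ is not stationary for the gradient flow, because $(\Theta+\Psi)(\frac12\uno_1,\uno_1)=p/2-1<0$. The same octagon also moves if $\lambda$ is slightly increased or decreased.
\end{example}

The second example shows that subsequences are needed in Theorem~\ref{thm:main}. The mechanism is the non-uniqueness at the pinning threshold observed in \cite{BGN}.

\begin{example}[Dependence on the initial data]
Let $A$ have $P_i=2\sigma\zeta$ and $Q_i=\kappa\zeta$ for all $i$, and let $\lambda_1<\lambda<\lambda_2$. Let $s$ be close to $1$. If $s>1$, the limit flow starting from $sA$ is stationary by (ii). If $s<1$, it has $\alpha_i=\beta_i=1$, so $\dot P_i=0$ and $\dot Q_i=-1/\zeta$, on a time interval independent of $s$. A diagonal argument gives two families $A_\e\to A$ with different limit flows. Alternating between them gives a family for which $A_\e(t)$ does not converge.
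\end{example}

\end{document}
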